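# A minimal collapse of ℵ₂ by one Sacks real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levine used a measurable cardinal to obtain an extension that is minimal for collapsing ℵ₂ to ℵ₁ and does not collapse ℵ₃. We give a short proof without large cardinals: add one Sacks real to the random model. The resulting extension has no intermediate models of ZFC at all. A supplement shows that large cardinals are also unnecessary if the extension is required to add no countable sequences.

## 1. Introduction

Let $V\subseteq W$ be transitive models of ZFC with the same ordinals. Following Bukovský and Copláková-Hartová [2], call $W$ a *$|\lambda|=\aleph_1$-extension* of $V$ if $W\models|\lambda|=\aleph_1$. It is a *$|\lambda|=\aleph_1$-minimal extension* if, in addition, no model $N$ of ZFC with $V\subseteq N\subsetneq W$ satisfies $|\lambda|=\aleph_1$.

Question 1 of [2] asks whether there is a $|\aleph_2^V|=\aleph_1$-minimal extension that is not a $|\aleph_3^V|=\aleph_1$-extension. The best previous answer known to me is the following.

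**Theorem (Levine [5]).** Assuming the consistency of a measurable cardinal, there is a model $V$ with a $|\aleph_2^V|=\aleph_1$-minimal extension that is not a $|\aleph_3^V|=\aleph_1$-extension.

Levine asks whether the measurable cardinal is required [5, Question 1]. It is not.

**Theorem 1.** Suppose $V\models\mathfrak d=\aleph_1\wedge 2^{\aleph_0}=\aleph_2$, and let $W$ be an extension of $V$ by Sacks forcing. Then:

1. $\aleph_1^W=\aleph_1^V$;
2. $W\models|\aleph_2^V|=\aleph_1$;
3. $\aleph_2^W=\aleph_3^V$;
4. every transitive model $N$ of ZFC with $V\subseteq N\subseteq W$ equals $V$ or $W$.

The hypothesis holds in the random model. Hence the conclusion of Levine's theorem follows from the consistency of ZFC alone.

**Comparison.** The proof in [5] collapses a measurable cardinal and invokes a theorem of Laver to obtain a special ideal on $\omega_2$. It then forces with trees of height $\omega_1$ whose splitting sets are positive for that ideal. It needs a closure lemma, a "sweeping" argument that separates $\aleph_2$ successors at once, and two transfinite fusions.

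Our proof consists of one fusion of length $\omega$ and one pruning of binary trees. Only two successors ever need to be separated. The cardinal $\aleph_3$ is preserved simply because the forcing has size $\aleph_2$.

**Credit, and what is new.** Both ingredients of Theorem 1 are classical. Sacks [8] proved that his forcing is minimal and preserves $\aleph_1$. Baumgartner and Laver [1] showed that it can collapse $\aleph_2$. Rosłanowski and Shelah [7] showed that it collapses the continuum to $\mathfrak d$, and Simon [9] improved $\mathfrak d$ to $\mathfrak b$. Lemma 2 below is Sacks's argument, and Lemma 3 is a stripped-down form of the argument in [7, §2].

What is new, as far as I know, is the observation that these two arguments answer the question of [2] without large cardinals, together with the countably closed version in Section 3. Both lemmas are proved in full, so none of the results just cited is assumed. The entire proof of Levine's theorem is Section 2.

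## 2. The proof

### The ground model

The equality $\mathfrak d=\aleph_1$ means that there is a set $D\subseteq\omega^\omega$ of size $\aleph_1$ such that every function in $\omega^\omega$ is pointwise bounded by a member of $D$.

We recall the standard model. Start with $M\models\mathrm{ZFC}+\mathrm{CH}$, and let $V$ be its extension by the measure algebra of $2^{\omega_2}$. This algebra is ccc, has size $\aleph_2$, and adds $\aleph_2$ reals, so $V\models2^{\aleph_0}=\aleph_2$. Given a condition $b$ and a name $\dot h$ for a member of $\omega^\omega$, choose $d(n)$ so that the event $\dot h(n)>d(n)$ has measure less than $2^{-n-2}\mu(b)$. Removing these events from $b$ leaves a condition forcing $\dot h\le d$. Thus $D=\omega^\omega\cap M$ witnesses $\mathfrak d=\aleph_1$.

### Notation

A *tree* is a nonempty set of binary sequences closed under initial segments. We write $|t|$ for the length of $t$. A node $t$ *splits* in $p$ if $t^\frown0,t^\frown1\in p$.

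Sacks forcing $\mathbb S$ consists of the trees $p\subseteq2^{<\omega}$ in which every node extends to a splitting node, ordered by inclusion. The *stem* of $p$ is its shortest splitting node. For $t\in p$, the condition $p|t$ consists of the nodes of $p$ comparable with $t$.

Let $G\subseteq\mathbb S$ be generic over $V$, put $W=V[G]$, and let $g\in2^\omega$ be the union of the stems of the members of $G$. Then

$$G=\{p\in\mathbb S: g\text{ is a branch of }p\}.\tag{$*$}$$

The inclusion $\subseteq$ is clear. Conversely, suppose $q\in G$ forces that $\dot g$ is a branch of $p$. For each $t\in q$, the condition $q|t$ forces $t\subseteq\dot g$, so $t\in p$. Thus $q\subseteq p$ and $p\in G$.

### Minimality

**Lemma 2.** Let $f\in W\setminus V$ be a function from an ordinal $\theta\ge\omega$ to the ordinals. Then $G\in V[f]$, and $f[\omega]$ is contained in a set that belongs to $V$ and is countable there.

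*Proof.* Let $p\in G$ force that $\dot f$ is a function from $\theta$ to the ordinals and is not in $V$.

Any two conditions $r_0,r_1\le p$ have extensions that force different values for some $\dot f(\gamma)$. Indeed, since $r_0$ forces $\dot f\notin V$, it leaves some $\dot f(\gamma)$ undecided. Extend $r_1$ to decide this value, and then extend $r_0$ to decide it differently.

Work in $V$. Starting from any $p_\emptyset\le p$, build conditions $p_s$ with stems $t_s$, for $s\in2^{<\omega}$. Given $p_s$, choose $\gamma_s<\theta$ and
$$p_{s^\frown i}\le p_s|(t_s{}^\frown i)\qquad(i=0,1)$$
so that these two conditions force different values for $\dot f(\gamma_s)$, and each also decides $\dot f(|s|)$.

Let $q$ be the set of all initial segments of the nodes $t_s$. Since $t_{s^\frown i}\supseteq t_s{}^\frown i$, the tree $q$ is a condition, and its branches are the sequences $\bigcup_n t_{x\restriction n}$ for $x\in2^\omega$. Also $q|t_s\subseteq p_s$ for every $s$, and in particular $q\le p_\emptyset$. Conditions $q$ obtained in this way are therefore dense below $p$, so we may assume $q\in G$.

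In $W$, write $g=\bigcup_n t_{x\restriction n}$. By $(*)$, every $p_{x\restriction n}$ belongs to $G$. So $x$ can be recovered recursively from $f$ and the construction, which lies in $V$. Namely, if $s=x\restriction n$, then $x(n)$ is the unique $i$ such that $p_{s^\frown i}$ forces the true value of $f(\gamma_s)$. Hence $x$ and $g$ belong to $V[f]$, and by $(*)$ so does $G$.

Finally, $f(n)$ is one of the finitely many values forced for $\dot f(n)$ by the conditions $p_s$ with $|s|=n+1$. The set of all these values, for $n<\omega$, is countable in $V$. ∎

### The collapse

**Lemma 3.** If $V\models\mathfrak d=\aleph_1\wedge2^{\aleph_0}=\aleph_2$, then in $W$ some unbounded subset of $\omega_2^V$ injects into $\omega_1^V$.

*Proof.* Work in $V$. Fix a set $D$ witnessing $\mathfrak d=\aleph_1$. Since $2^{\aleph_0}=\aleph_2$, we can also fix:

- infinite sets $A_\xi\subseteq\omega$, for $\xi<\omega_2$, with pairwise finite intersections;
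- a list $\langle p_\xi:\xi<\omega_2\rangle$ of $\mathbb S$ in which each condition appears unboundedly often.

The levels of $p_\xi$ are finite. So we can choose $d_\xi\in D$ such that, for all $n$, every node of $p_\xi$ of length $n$ extends to a splitting node of length less than $d_\xi(n)$. In particular $d_\xi(n)>n$, so the iterates $d_\xi^k(0)$ cut $\omega$ into finite intervals. Put
$$L_\xi=\bigcup_{k\in A_\xi}\bigl[d_\xi^k(0),\,d_\xi^{k+1}(0)\bigr).$$

Now prune $p_\xi$: for each splitting node $t$ with $|t|\notin L_\xi$, delete $t^\frown1$ and all its extensions. The remaining tree $q_\xi$ has no terminal nodes and splits only at levels in $L_\xi$.

The tree $q_\xi$ is a condition. Indeed, any of its nodes extends within $q_\xi$ to a node of length $d_\xi^k(0)$ for some $k\in A_\xi$. That node extends to a splitting node of $p_\xi$ of length less than $d_\xi^{k+1}(0)$. This splitting survives, since no pruning is done in that interval.

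If $\xi\ne\eta$ and $d_\xi=d_\eta$, then $L_\xi\cap L_\eta$ is finite. Every condition splits at infinitely many levels, so $q_\xi$ and $q_\eta$ are incompatible. Therefore, in $W$, the map $\xi\mapsto d_\xi$ is an injection of
$$X=\{\xi<\omega_2^V:q_\xi\in G\}$$
into $D$. For every $\beta<\omega_2^V$, the set $\{q_\xi:\xi>\beta\}$ is dense, by the choice of the list. Hence $X$ is unbounded. ∎

### Proof of Theorem 1

(1) A surjection $\omega\to\omega_1^V$ in $W$ would lie outside $V$ and contradict Lemma 2.

(2) By Lemma 3, $\omega_2^V$ is in $W$ a union of at most $\aleph_1$ ordinals, each of size at most $\aleph_1$.

(3) In $V$ we have $|\mathbb S|=\aleph_2$. So $\mathbb S$ is $\aleph_3$-cc and preserves all cardinals from $\aleph_3$ on. Now use (1) and (2).

(4) In ZFC every set is coded by a set of ordinals. So if $N\ne V$, then $N$ contains a set of ordinals that is not in $V$. Lemma 2, applied to its characteristic function, gives $G\in N$. Hence $N=W$. ∎

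By (2) and (4), $W$ is a $|\aleph_2^V|=\aleph_1$-minimal extension of $V$. By (3), it is not a $|\aleph_3^V|=\aleph_1$-extension. This proves Levine's theorem without its large cardinal hypothesis.

## 3. Supplement: a countably closed version

Levine's forcing is countably closed, although his theorem does not ask for this. That feature can also be had without large cardinals. Nothing in this section is needed above.

**Theorem 4.** If $V\models2^{\aleph_0}=\aleph_2$, then some countably closed forcing yields an extension $W$ satisfying (1)–(4) of Theorem 1.

We use Kanamori's version of Sacks forcing [4]. Its closure and minimality are known (see [4] and, for example, [6, Theorem 4.10]). It is usually studied under CH, which fails here, so we check what we need.

*Proof.* Let $\mathbb K$ consist of the trees $p\subseteq2^{<\omega_1}$ such that:

- every node extends to a splitting node;
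- both $p$ and its set of splitting nodes are closed under unions of increasing $\omega$-sequences.

Order $\mathbb K$ by inclusion. Define stems and $p|t$ as before, and let $W=V[G]$ for a generic $G\subseteq\mathbb K$. Every condition has nodes of all countable lengths, so the union $g$ of the stems in $G$ has length $\omega_1^V$. The identity $(*)$ holds for $\mathbb K$ by the same proof.

*Closure.* Let $p_0\supseteq p_1\supseteq\cdots$ be conditions and put $p=\bigcap_np_n$. A node splits in $p$ exactly when it splits in every $p_n$, so $p$ inherits both closure requirements. For $t\in p$, the stems $u_n$ of $p_n|t$ form a chain, and $u_m$ splits in $p_n$ whenever $m\ge n$. Thus $\bigcup_nu_n$ extends $t$ and splits in $p$. So $p\in\mathbb K$, and its stem is the union of the stems of the $p_n$. Hence $\mathbb K$ is countably closed, which gives (1).

*Collapse.* We use a diagonalization in the style of Bernstein. In $V$, call a set a *Cantor set* if it has the form
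$$\Bigl\{\bigcup_n t_{x\restriction n}:x\in2^\omega\Bigr\},$$
where $t_s\in2^{<\omega_1}$ and $t_{s^\frown i}\supseteq t_s{}^\frown i$ for all $s\in2^{<\omega}$ and $i<2$. Every condition contains a Cantor set. Each Cantor set has size $\aleph_2$, and there are at most $(2^{\aleph_0})^{\aleph_0}=\aleph_2$ of them.

List them as $\langle B_\xi:\xi<\omega_2\rangle$, each unboundedly often, and recursively choose distinct nodes $u_\xi\in B_\xi$. If $B_\xi\subseteq p$, then $p|u_\xi$ forces $u_\xi\subseteq\dot g$. By density, $X=\{\xi:u_\xi\subseteq g\}$ is unbounded in $\omega_2^V$. The map $\xi\mapsto|u_\xi|$ injects $X$ into $\omega_1$. This gives (2), as before.

*Fusion.* Let $f\in W\setminus V$ map an ordinal $\theta\ge\omega_1$ to the ordinals. Carry out the construction of Lemma 2 for all $s\in2^{<\omega_1}$. When $|s|$ is a limit, put $p_s=\bigcap_{\alpha<|s|}p_{s\restriction\alpha}$, so that $t_s=\bigcup_{\alpha<|s|}t_{s\restriction\alpha}$. Again let $q$ be the set of initial segments of the nodes $t_s$. Then $q|t_s\subseteq p_s$ for all $s$.

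The map $s\mapsto t_s$ is a continuous order embedding and preserves longest common initial segments. So the splitting nodes of $q$ are exactly the $t_s$, and they are closed under countable increasing unions.

Now let $u$, in $V$ or $W$, be a sequence of limit length at most $\omega_1$ whose proper initial segments all lie in $q$. There are two cases.

- Splitting nodes of $q$ occur cofinally below $u$. By continuity, $u$ is some $t_s$ if its length is countable. Otherwise $u=\bigcup_{\alpha<\omega_1}t_{x\restriction\alpha}$ for some $x\in2^{\omega_1}$.
- There is $v\subsetneq u$ such that no splitting node $w$ satisfies $v\subseteq w\subsetneq u$. Choose $t_s\supseteq v$. Then $u\subseteq t_s$, since otherwise the longest common initial segment of $u$ and $t_s$ would be such a $w$.

It follows that $q\in\mathbb K$, and that every branch of $q$ of length $\omega_1$ has the form $\bigcup_\alpha t_{x\restriction\alpha}$.

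By density we may assume $q\in G$. Write $g=\bigcup_\alpha t_{x\restriction\alpha}$. By $(*)$, every $p_{x\restriction\alpha}$ belongs to $G$. The recursion of Lemma 2, now of length $\omega_1$, recovers $x$ from $f$. So $G\in V[f]$, which gives (4).

Finally, for $\alpha<\omega_1$, the value $f(\alpha)$ is forced by some $p_s$ with $|s|=\alpha+1$. So $f[\omega_1]$ is contained in a set of $V$ whose size there is at most $|2^{<\omega_1}|=\aleph_2$. Hence $W$ contains no surjection $\omega_1\to\omega_3^V$. Together with (2), this gives (3). ∎

**Remark.** CH fails in the ground models of Theorems 1 and 4, while it holds in the one constructed in [5]. Levine's theorem places no such requirement on $V$. We make no claim about the consistency strength of the variant that also demands CH in $V$.

## References

Standard facts about forcing are used as in [3].

[1] J. E. Baumgartner and R. Laver, Iterated perfect-set forcing, *Ann. Math. Logic* 17 (1979), 271–288.

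[2] L. Bukovský and E. Copláková-Hartová, Minimal collapsing extensions of models of ZFC, *Ann. Pure Appl. Logic* 46 (1990), 265–298.

[3] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[4] A. Kanamori, Perfect-set forcing for uncountable cardinals, *Ann. Math. Logic* 19 (1980), 97–114.

[5] M. Levine, On Namba forcing and minimal collapses, arXiv:2408.03487 (2024); journal version published online October 2025. Numbering follows the arXiv version.

[6] A. Navon, Well-ordered model universes, arXiv:1812.06192 (2018).

[7] A. Rosłanowski and S. Shelah, More forcing notions imply diamond, *Arch. Math. Logic* 35 (1996), 299–313; arXiv:math/9408215.

[8] G. E. Sacks, Forcing with perfect closed sets, in *Axiomatic Set Theory*, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 331–355.

[9] P. Simon, Sacks forcing collapses $\mathfrak c$ to $\mathfrak b$, *Comment. Math. Univ. Carolin.* 34 (1993), 707–710.
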